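# Clustering Oracles with Optimal Error for Signed Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a bounded-degree signed graph made of $k$ polarized communities, each with inner signed bipartiteness ratio at least $\beta_{\rm in}$ and outer ratio at most $\beta_{\rm out}$. Neumann and Peng gave a sublinear-time membership oracle with error $\varepsilon$ when $\beta_{\rm out}\lesssim\varepsilon\beta_{\rm in}^2/(\mathrm{poly}(k)\log n)$. We construct oracles under the condition $\beta_{\rm out}\le c\,\varepsilon\beta_{\rm in}$, which is necessary up to the constant $c$ even for algorithms that read the whole graph.

Whenever $\beta_{\rm out}\le c\beta_{\rm in}^2$, our oracle attains the optimal error $O(\beta_{\rm out}/\beta_{\rm in})$ on every community. For fixed $\beta_{\rm in}$, its preprocessing and query times are $n^{1/2+O(\beta_{\rm out}/\beta_{\rm in}^2)}\mathrm{poly}(k\log n/\varepsilon)$. It also identifies the two opposing sides of each community, and the communities it outputs have signed bipartiteness ratio $O(\beta_{\rm out})$. If small sets expand, the same guarantees hold under the linear gap $\beta_{\rm out}\le c\beta_{\rm in}$, with sublinear query time and sublinearly many graph probes in preprocessing. To our knowledge, both results are new for unsigned graphs as well.

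## 1 Introduction

In a signed graph, every edge is marked as friendly or hostile. A *polarized community* is a vertex set with few outgoing edges that splits into two sides, with mostly friendly edges within the sides and mostly hostile edges between them. A *clustering oracle* inspects a small part of the graph and then reports the community of any vertex on request.

Neumann and Peng [NP22] gave the first such oracle for signed graphs. They measure a community by an outer ratio $\beta_{\rm out}$, which counts outgoing and wrongly signed edges, and an inner ratio $\beta_{\rm in}$, which measures how hard it is to split further. Put $\rho=\beta_{\rm out}/\beta_{\rm in}^2$. Their oracle runs in about $\sqrt n$ time and misclassifies an $O(\rho\,k^7\log n)$ fraction of each community. They leave the analysis of side recovery open.

For unsigned graphs, the factor $\log n$ and the dependence on $k$ are known to be avoidable. The square in $\rho$, which comes from Cheeger's inequality, has persisted. All the oracles discussed below require $\rho$ to be small, and none guarantees error below $\rho$. Yet the graph determines its communities up to error $O(\beta_{\rm out}/\beta_{\rm in})$.

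**Our contributions.** We remove the Cheeger loss from the error. On small-set expanders we also remove it from the assumption. The table omits constant factors.

| Result | Graphs | Assumption | Error |
|---|---|---|---|
| [NP22] | signed | $\rho\ll 1/(k^7\log k\log n)$ | $\rho\,k^7\log n$ |
| [GKLMS21] | unsigned | $\beta_{\rm out}\log k\ll\beta_{\rm in}^3$ | $\beta_{\rm out}\log k/\beta_{\rm in}^3$ |
| [KKW26] | unsigned | $\rho$ small | $\rho^{1/3}\log^2(1/\rho)$ overall |
| Theorem 2 | signed | $\rho\le c$ | $\beta_{\rm out}/\beta_{\rm in}$ |
| Theorem 3 | signed, small sets expand | $c\beta_{\rm in}^2\le\beta_{\rm out}\le c\beta_{\rm in}$ | $\beta_{\rm out}/\beta_{\rm in}$ |

Our error bounds hold for each community and count mistakes about sides. They are optimal by Proposition 4.

The improvement has two costs. The running times contain a factor exponential in $\mathrm{poly}(1/\beta_{\rm in})$. In Theorem 3, preprocessing is sublinear in graph probes but not in computation.

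**Related work.** Unsigned clustering oracles go back to Czumaj, Peng and Sohler [CPS15] and Peng [Pen20]. Chiplunkar et al. [CKKMP18] removed the logarithmic gap for testing and proved a lower bound that we use. Gluch et al. [GKLMS21] removed it for oracles, and our first stage follows their idea of accessing the spectral embedding through sampled walks. Shen and Peng [SP23] obtained preprocessing time polynomial in $k$ under a gap polynomial in $k$.

Kapralov, Kochetkova and Wrzos-Kaminska [KKW26] reached query time about $\sqrt{n/k}$, which is a better dependence on $k$ than ours. Kapralov and Kochetkova [KK26] allow arbitrary structure outside the clusters, which we do not, and obtain error $\rho^{\Omega(1)}$ with a small exponent.

Several of our ingredients come from algorithms that see the whole graph. Makarychev and Makarychev [MM10] proved a bound of the same shape as Theorem 2 for unique games on expanders, using semidefinite programming. Our refinement is a form of total variation denoising [ROF92] and plays the role of flow-based cut improvement [AL08, OZ14]. The search in Theorem 3 is a sampled version of subspace enumeration [Kol11, ABS15]; see [GS13] for its combination with cut improvement. Sinop [Sin16] studied the rounding of subspaces to clusters of unequal sizes, which is the task of our Lemma 11.

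## 2 Preliminaries

Let $G=(V,E,\sigma)$ have $n$ vertices, signs $\sigma(e)\in\{\pm1\}$ and maximum degree at most $d$. As in [NP22], $d$ is a constant. The constants $c,C>0$ and those hidden in $O(\cdot)$ depend only on $d$, and may change between statements. A *probe* returns the $\ell$-th neighbor of a vertex and the sign of that edge. We count arithmetic operations at unit cost. Unmarked norms are Euclidean or operator norms.

**Signed bipartiteness ratio.** Orient the edges arbitrarily. For $y\in\mathbb R^V$ and $e=(u,v)$, put
$$(\nabla y)_e=y(u)-\sigma(e)y(v),\qquad T(y)=\|\nabla y\|_1 .$$
A vector $y\in\{0,\pm1\}^V$ describes a set with two sides, and its *signed bipartiteness ratio* is $T(y)/\mathrm{vol}(\mathrm{supp}\,y)$. Let $\beta_G(S)$ be the least ratio among such vectors with support $S$. Let $\beta^{\rm inner}(G)$ be the minimum of $\beta_G(S)$ over nonempty sets $S$ with at most half the volume of $G$. These are the quantities of [NP22] in vector notation.

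**Rounding.** We apply the following odd functions entrywise:
$$[a]_\theta=\mathrm{sgn}(a)\,\mathbb 1\{|a|>\theta\},\qquad \mathrm{sh}_\theta(a)=\mathrm{sgn}(a)\,(|a|-\theta)_+ .$$
On every edge they satisfy
$$\int_0^\infty|(\nabla[y]_\theta)_e|\,d\theta=|(\nabla y)_e|,\qquad |(\nabla\,\mathrm{sh}_\theta(y))_e|\le|(\nabla y)_e|. \tag{1}$$

**Signed random walks.** Let $L=\nabla^\top\nabla/(2d)$, with eigenvalues $0\le\lambda_1\le\dots\le\lambda_n\le1$, and let $W=I-L$. In one step, a walk picks $\ell\in[2d]$ uniformly. It moves to the $\ell$-th neighbor if there is one, and otherwise stays. Its *signed endpoint* is the indicator vector $\mathbf 1_w$ of its last vertex, multiplied by the signs of the traversed edges. After $t$ steps from $u$, the expectation of this vector is $W^t\mathbf 1_u$. With signs ignored, the transition matrix is doubly stochastic.

## 3 Main Result and Algorithm

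**Definition 1** ([NP22]). A *$(k,\beta_{\rm in},\beta_{\rm out})$-clustering* is a partition $U_1,\dots,U_k$ of $V$ with $\beta_G(U_i)\le\beta_{\rm out}$ and $\beta^{\rm inner}(G[U_i])\ge\beta_{\rm in}$ for all $i$.

As in [NP22], $\beta_{\rm in}\le1$, and $G[U_i]$ has no isolated vertex, so that its ratios are defined. Throughout, $G$ has such a clustering with $|U_i|\ge\gamma n/k$, and the parameters are known to the algorithm. Fix vectors $x_i\in\{0,\pm1\}^V$ with support $U_i$ and ratio at most $\beta_{\rm out}$. Then
$$b_i:=T(x_i)\le d\beta_{\rm out}|U_i| .$$

A *labeling* is a tuple $y_1,\dots,y_k\in\{0,\pm1\}^V$ with disjoint supports. It has *error* $\varepsilon$ if, after permuting the $y_i$ and negating some of them,
$$\|y_i-x_i\|_1\le\varepsilon|U_i|\quad\text{for every } i .$$
It is *$\varepsilon$-good* if, in addition, every $y_i$ has ratio at most $\varepsilon\beta_{\rm in}$. An oracle for a labeling answers WhichCluster$(v)$ with the index $i$ and the side $y_i(v)$ if $y_i(v)\neq0$, and with $\bot$ if there is no such $i$.

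The notation $O^*$ hides factors $\mathrm{poly}(k\log n/(\gamma\varepsilon\beta_{\rm in}))$, and
$$\Lambda=\exp\big(O(\beta_{\rm in}^{-2}\log(2/\beta_{\rm in}))\big).$$

**Theorem 2.** *Let $0<\varepsilon\le\beta_{\rm in}$ and $\beta_{\rm out}\le c\,\varepsilon\beta_{\rm in}$. With probability at least $0.9$, one can construct an oracle for an $\varepsilon$-good labeling. Its preprocessing and query times are*
$$O^*\big(\Lambda\, n^{1/2+O(\beta_{\rm out}/\beta_{\rm in}^2)}\big).$$

If $\beta_{\rm out}\le c\beta_{\rm in}^2$, we may take $\varepsilon=\beta_{\rm out}/(c\beta_{\rm in})$. This gives error $O(\beta_{\rm out}/\beta_{\rm in})$ and ratio $O(\beta_{\rm out})$.

The factor $\Lambda$ is needed only to push the error below $\rho$ and to bound the ratios. Our first stage (Lemma 12) avoids it. For constant $d$ and $\gamma$, that lemma with error $\gamma\varepsilon/(k\log k)$ already implies the theorem of [NP22], even if every $\bot$ is replaced by an arbitrary index.

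The second theorem treats the remaining range of $\varepsilon$, where $\rho$ can be large.

**Theorem 3.** *Let $\beta_{\rm in}\le\varepsilon<1$ and $\beta_{\rm out}\le c\,\varepsilon\beta_{\rm in}$. Let $2\le m\le n$ and $0<\psi\le 1$. Suppose that $\beta_G(S)\ge\psi$ whenever $1\le|S|\le m$, and that $\delta:=\beta_{\rm out}/\psi^2\le c$. With probability at least $0.9$, one can construct an oracle for an $\varepsilon$-good labeling such that:*

1. *preprocessing makes $O^*(\Lambda\psi^{-2}\,n\,m^{-1/2+O(\delta)})$ probes and $\Lambda\exp(O^*(n\,m^{-1+O(\delta)}))$ further operations;*
2. *a query takes time $O^*(\Lambda\psi^{-2}\,m^{1/2+O(\delta)})$.*

For $m=n^{1-O(\delta)}$, the number of probes and the query time are both $n^{1/2+O(\delta)}$ when the other parameters are fixed. For example, each community may be the Cartesian product of an expander with a cycle of length $\Theta(1/\beta_{\rm in})$. Its spectral gap is then $O(\beta_{\rm in}^2)$, which can be far below $\beta_{\rm out}$.

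The number of probes is sublinear for any $m=n^{\Omega(1)}$. This covers all graphs of minimum degree at least three and girth $\Omega(\log n)$. Indeed, by the Moore bound [AHL02], their sets of size up to some $n^{\Omega(1)}$ induce average degree at most $5/2$, so we may take $\psi=1/6$.

**Proposition 4.** *Let $d\ge4$.*

*(a) For $\beta_{\rm out}\le\beta_{\rm in}\le c$, there are arbitrarily large graphs with two $(2,\beta_{\rm in},\beta_{\rm out})$-clusterings, with $\gamma=1/2$, such that every labeling has error $\Omega(\beta_{\rm out}/\beta_{\rm in})$ for one of them. These graphs have $\psi=\Omega(1)$ for $m=\Omega(n\beta_{\rm out}/\beta_{\rm in})$.*

*(b) There are constants $\beta_0,\varepsilon_0>0$ such that the following holds for each fixed $\beta_{\rm out}\le\beta_0$. An oracle that has error $\varepsilon_0$ with probability $0.9$ on graphs with a $(1,\beta_0,\beta_{\rm out})$-clustering needs $n^{1/2+\Omega(\beta_{\rm out})}$ probes, either in preprocessing or in a query.*

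Part (b) is a consequence of [CKKMP18]. It shows that the exponents have the right form for constant $\beta_{\rm in}$.

### 3.1 The Algorithm

We first produce a list of candidate labelings, one of which is roughly correct. We then refine the candidates locally, and select one whose communities have small ratio.

**Features from random walks.** Fix integers $s,R,t$, and sample seeds $u_1,\dots,u_s$ independently and uniformly. Let $p_j$ be the average of the signed endpoints of $R$ independent $t$-step walks from $u_j$.

Store one further random string that specifies $R$ independent walks of length $t$. For any vertex $v$, let $q_v$ be the average signed endpoint obtained by running this string from $v$. Define $\Psi\in[-1,1]^{V\times s}$ by
$$\Psi_{vj}=\langle q_v,p_j\rangle .$$
The matrix $\Psi$ is now fixed, and any row can be computed with $Rt$ probes.

**Candidates.** Each candidate is obtained by rounding $k$ linear combinations of features. For Theorem 2, we compute a single candidate from a sample of rows. For Theorem 3, we try all coefficients in a grid.

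**Refinement.** View a labeling as a matrix $Y\in\mathbb R^{V\times k}$. Put
$$\tau=1/\lceil600d/\beta_{\rm in}\rceil,\qquad \alpha=\tau/(2d),\qquad r=2d/\tau^2 .$$
Let $\mathrm{clip}$ truncate entries to $[-1,1]$. Let $\mathrm{proj}$ replace each row by its Euclidean projection onto the unit $\ell_1$ ball.

> **Refine**$(Y,q)$. Repeat the following phase $q+1$ times, and return the last $\bar Y$.
>
> 1. Set $Y^0=Y$. For $0\le\ell<r$, set $Y^{\ell+1}=\mathrm{proj}\big(Y^\ell-\alpha\nabla^\top\mathrm{clip}(\nabla Y^\ell/\tau)\big)$.
> 2. Set $\bar Y=\frac1r\sum_{\ell<r}Y^\ell$ and $Y=[\bar Y]_{1/2}$.

Each step uses only neighboring rows. Hence row $v$ of the output is determined by the input within distance $(q+1)r$ of $v$.

**Selection and queries.** By sampling, we select a candidate and thresholds $\theta_i\in[\frac12,\frac34]$ for which the rounded columns $[\bar y_i]_{\theta_i}$ of $\bar Y$ have small ratio. WhichCluster$(v)$ evaluates the selected candidate on a ball around $v$, runs Refine there, and rounds row $v$.

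### 3.2 Main Technical Contribution

The next two lemmas need only a linear gap. The first says that each phase halves the error bound, down to the optimal level.

**Lemma 5.** *There is a constant $c_0>0$ with the following property. Let $\beta_{\rm out}\le c\beta_{\rm in}$, and let $Y$ be a labeling with $\|y_i-x_i\|_1\le\eta|U_i|$ for all $i$, where $\eta\le c_0$. Let $\bar y_i$ be the columns of* Refine$(Y,q)$*, and put $\eta'=C(2^{-q}\eta+\beta_{\rm out}/\beta_{\rm in})$.*

1. *For any $\theta_1,\dots,\theta_k\in[\frac12,\frac34]$, the vectors $[\bar y_i]_{\theta_i}$ form a labeling with $\|[\bar y_i]_{\theta_i}-x_i\|_1\le\eta'|U_i|$.*
2. *For each $i$, some $\theta\in[\frac12,\frac34]$ satisfies $T([\bar y_i]_\theta)\le\eta'\beta_{\rm in}|U_i|$.*

The usual analysis of gradient descent controls only the total error, which could be concentrated in one community. We instead track the error on the union of the rows of $U_i$ and column $i$. The $\ell_1$ constraint ensures that the rest of the matrix affects this region by only $O(1)$ per edge leaving $U_i$, whatever the value of $k$.

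The second lemma says that small ratios certify small error. It allows us to choose among candidates without knowing the ground truth.

**Lemma 6.** *Let $\eta\le c$ and $\beta_{\rm out}\le\eta\beta_{\rm in}$. If a labeling satisfies $y_j\ne0$ and $T(y_j)\le\eta\beta_{\rm in}\|y_j\|_1$ for all $j$, then it has error $O(\eta)$.*

## 4 Conclusion

Under a quadratic gap, a sublinear-time oracle can recover polarized communities and their sides as accurately as any algorithm, up to a constant factor. When small sets expand, a linear gap suffices for sublinear probe complexity.

We have not proved that a linear gap suffices on every graph. By Lemma 13, it would be enough to find a short list of locally computable labelings, one of which has small constant error. We also leave open whether $\Lambda$ can be made polynomial in $1/\beta_{\rm in}$.

## A Overview of the Appendix

Appendix B states the remaining lemmas. Appendix C proves all the lemmas, followed by the two theorems and Proposition 4.

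## B Analysis Overview

Write $\chi_i=x_i/\sqrt{|U_i|}$, $X=[\chi_1,\dots,\chi_k]$ and $P=W^t$.

**The spectrum and the walk.** We begin with two bounds that lose nothing in $k$.

**Lemma 7.** *Every unit vector $y$ in the range of $X$ satisfies $y^\top Ly\le\beta_{\rm out}$. In particular $\lambda_k\le\beta_{\rm out}$. Moreover, $\lambda_{k+1}\ge c\beta_{\rm in}^2$.*

**Lemma 8.** *Suppose that $T(z)\ge\psi\|z\|_1$ whenever $|\mathrm{supp}\,z|\le m$, where $0<\psi\le1$. If $t\ge4d^2\psi^{-2}\ln m$, then*
$$\|P\mathbf 1_u\|^2\le3/m\quad\text{for every }u. \tag{2}$$

**Accuracy of the features.** The variance of a signed collision count depends on the unsigned walk, for which (2) may fail. We avoid this difficulty by summing the variance over all rows.

**Lemma 9.** *Assume (2).*

*(a) Column $j$ of $\Psi$ satisfies $\mathbb E\|\Psi_{\cdot j}-P^2\mathbf 1_{u_j}\|^2\le 6/(mR)+1/R^2$.*

*(b) Let $A\ge1$, $s\ge An/m$ and $R\ge\max\{A,\sqrt m\}$. For a fixed $w\in\mathbb R^V$, define $a\in\mathbb R^s$ by $a(j)=\frac ns w(u_j)$. Then $\mathbb E\|\Psi a-P^2w\|^2\le8\|w\|^2/A$.*

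**From subspaces to labelings.** The next two lemmas use no graph. They hold for any partition $(U_i)$ of a finite set, with any signed indicators $x_i$.

**Lemma 10.** *Let $J\subseteq[k]$ and $\eta\le1/4$. Suppose that vectors $y_j$ with entries in $\{0,\pm1\}$ satisfy $\|y_j-x_j\|_1\le\eta|U_j|$ for $j\in J$. One can find a priority order on $J$ such that keeping only the nonzero entry of highest priority at each point gives vectors $\hat y_j$ with $\|\hat y_j-x_j\|_1\le11\eta|U_j|$. It suffices to estimate $O(k^2)$ sizes of supports and overlaps to within $\eta\min_j|U_j|$.*

**Lemma 11.** *Let $F$ have $k$ orthonormal columns, and suppose that $\|FO-X\|\le\kappa\le c$ for some orthogonal matrix $O$. Given $F$, one can compute in polynomial time unit vectors $a_i$ and numbers $n_i$ such that, up to order and signs, $\|Fa_i-\chi_i\|\le7\kappa$ and $n_i=(1\pm O(\kappa^2))|U_i|$ for every $i$.*

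**The two stages.** The first stage gives a rough oracle. The second upgrades any list that contains a roughly correct labeling.

**Lemma 12.** *Let $\eta\le1$ and $\rho\le c\eta$. With probability at least $0.95$, one can construct an oracle with error $\eta$. Its preprocessing and query times are $n^{1/2+O(\rho)}\mathrm{poly}(k\log n/(\gamma\eta\beta_{\rm in}))$.*

**Lemma 13.** *Let $\varepsilon\le1$ and $\beta_{\rm out}\le c\,\varepsilon\beta_{\rm in}$. Let $\mathcal F$ be a list of labelings, one of which has error $c_0\min\{1,\varepsilon/\beta_{\rm in}\}$. By exploring $O^*(\Lambda\log(2|\mathcal F|))$ vertices and evaluating all members of $\mathcal F$ on them, one can select an $\varepsilon$-good labeling with probability at least $0.99$. Its value at any vertex is computed from $\Lambda$ evaluations of one member of $\mathcal F$ and $O^*(\Lambda)$ further operations.*

## C Deferred Proofs

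Let $T_i(z)$ be the contribution to $T(z)$ of the edges inside $U_i$. Applying the inner ratio to the vectors $[z]_\theta$ and integrating with (1) gives
$$T_i(z)\ge\beta_{\rm in}\|z\|_1 \tag{3}$$
for every $z\in\mathbb R^{U_i}$ whose support has at most half the volume of $G[U_i]$. In particular, (3) holds when $|\mathrm{supp}\,z|\le|U_i|/(2d)$.

### C.1 Proof of Lemma 5

Let $Y^*=[x_1,\dots,x_k]$, and define
$$\mathcal R_i=(U_i\times[k])\cup(V\times\{i\}),\qquad \mathrm{err}_i(Y)=\sum_{(v,j)\in\mathcal R_i}(Y_{vj}-Y^*_{vj})^2 .$$
For an edge $e=(u,v)$, call $(u,j)$ and $(v,j)$ the *ends* of the pair $(e,j)$. Let $\mathcal E_i$ consist of the pairs with both ends in $\mathcal R_i$. These are the pairs with $j=i$ or with $e$ inside $U_i$. Let $\mathcal B_i$ consist of the pairs with exactly one end in $\mathcal R_i$. For these, $j\ne i$ and $e$ is one of the at most $b_i$ edges leaving $U_i$. Note that $\sum_{\mathcal E_i}|\nabla Y^*|=b_i$.

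**One step.** Suppose that the rows of $Y$ lie in the unit $\ell_1$ ball. Put
$$\Gamma=\mathrm{clip}(\nabla Y/\tau),\qquad D_i(Y)=\sum_{(e,j)\in\mathcal E_i}\Gamma_{ej}(\nabla Y)_{ej}\ge0 .$$
Let $\Delta$ equal $Y-Y^*$ on $\mathcal R_i$ and zero elsewhere.

The pairs in $\mathcal E_i$ contribute at least $D_i(Y)-b_i$ to $\langle\Gamma,\nabla\Delta\rangle$. For an edge leaving $U_i$ at $u$, the pairs in $\mathcal B_i$ contribute at least $-\sum_j|Y_{uj}|\ge-1$. Thus
$$\langle\nabla^\top\Gamma,\Delta\rangle\ge D_i(Y)-2b_i .$$
We also have $\Gamma_{ej}^2\le\Gamma_{ej}(\nabla Y)_{ej}/\tau$, and hence $\sum_j\Gamma_{ej}^2\le2/\tau$. By Cauchy–Schwarz,
$$\sum_{\mathcal R_i}(\nabla^\top\Gamma)^2\le2d\sum_{\mathcal E_i}\Gamma^2+d\sum_{\mathcal B_i}\Gamma^2\le\frac{D_i(Y)+b_i}{\alpha}.$$

Projection does not increase $\mathrm{err}_i$. For a row $v\in U_i$, this holds because row $v$ of $Y^*$ lies in the ball. For $v\notin U_i$, we have $Y^*_{vi}=0$, and projection onto the $\ell_1$ ball never increases the absolute value of a coordinate. Expanding the square, we find that the next iterate $Y^+$ satisfies
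$$\mathrm{err}_i(Y^+)\le\mathrm{err}_i(Y)-\alpha D_i(Y)+5\alpha b_i . \tag{4}$$

**One phase.** Put $N_i=\mathrm{err}_i(Y^0)+5b_i/\tau$, and assume for now that
$$N_j\le|U_j|/(32d)\quad\text{for all }j. \tag{5}$$
Since $\alpha r=1/\tau$, summing (4) gives $\mathrm{err}_i(Y^\ell)\le N_i$ and $\frac1r\sum_{\ell<r}D_i(Y^\ell)\le\tau N_i$. We have $(|a|-\tau)_+\le a\,\mathrm{clip}(a/\tau)$, so convexity gives
$$\mathrm{err}_i(\bar Y)\le N_i,\qquad\sum_{\mathcal E_i}(|\nabla\bar Y|-\tau)_+\le\tau N_i .$$

Call an entry *far* if $|\bar Y_{vj}-Y^*_{vj}|\ge1/4$. At most $16N_i$ entries of $\mathcal R_i$ are far. Hence the set $\mathcal E_i'$ of pairs in $\mathcal E_i$ with a far end has size at most $16dN_i$, and
$$\sum_{\mathcal E_i'}|\nabla\bar Y|\le\tau N_i+16d\tau N_i\le17d\tau N_i . \tag{6}$$

Let $\Xi=\mathrm{sh}_{1/4}(\bar Y-Y^*)$, which vanishes outside the far entries. Each block $U_\ell\times\{j\}$ lies in $\mathcal R_\ell$, so by (5) it has at most $|U_\ell|/(2d)$ far entries. Thus (3) applies to $\Xi$ on every block. Summing over the blocks that make up $\mathcal R_i$, and using (1), (6) and $b_i\le\tau N_i/5$, we obtain
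$$\beta_{\rm in}\sum_{\mathcal R_i}|\Xi|\le\sum_{\mathcal E_i'}|\nabla\Xi|\le17d\tau N_i+b_i\le18d\tau N_i .$$
Wherever $[\bar Y]_{1/2}$ differs from $Y^*$, the squared difference is at most $4$ and $|\Xi|\ge1/4$. Therefore
$$\mathrm{err}_i([\bar Y]_{1/2})\le 288d\tau N_i/\beta_{\rm in}\le N_i/2 .$$
A row of $\bar Y$ has at most one entry exceeding $1/2$ in absolute value. So rounding with thresholds at least $1/2$ always gives a labeling.

**All phases.** Initially $\mathrm{err}_i\le3\eta|U_i|$: column $i$ contributes at most $2\eta|U_i|$, and the other columns at most $\eta|U_i|$. By induction, in phase $p=0,\dots,q$ we have
$$N_i\le3\cdot2^{-p}\eta|U_i|+10b_i/\tau=O(2^{-p}\eta+\beta_{\rm out}/\beta_{\rm in})|U_i| .$$
For small $c_0$ and $c$, this maintains (5).

Consider the last phase. For $\theta\in[\frac12,\frac34]$, the vector $[\bar y_i]_\theta$ agrees with $x_i$ outside the far entries. Hence $\|[\bar y_i]_\theta-x_i\|_1\le32N_i$, which proves part 1. If $\theta$ is uniform in this interval, (1) and (6) give
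$$\mathbb E\,T([\bar y_i]_\theta)\le b_i+68d\tau N_i\le\beta_{\rm in}N_i ,$$
which proves part 2. ∎

### C.2 Proof of Lemma 6

Fix $y=y_j$, and write $y^i$ for its restriction to $U_i$. All volumes in this proof are taken in $G[U_i]$. Say that $y$ *owns* $U_i$ if the support of $y^i$ has more than half the volume. If $y$ does not own $U_i$, then $\|y^i\|_1\le T_i(y)/\beta_{\rm in}$ by (3).

Suppose that $y$ owns $U_i$. Choose the sign of $x_i$ so that $S=\{v\in U_i:y(v)=x_i(v)\}$ has more than a quarter of the volume. We claim that
$$\|y^i-x_i\|_1\le8d\,(T_i(y)+b_i)/\beta_{\rm in}.$$
If $S$ has at least half the volume, apply (3) to $y^i-x_i$. Otherwise, apply it to $\mathrm{sh}_1(y^i+x_i)$, which equals $x_i$ on $S$ and zero elsewhere. This gives $\beta_{\rm in}|S|\le T_i(y)+b_i$, and the claim follows from $\|y^i-x_i\|_1\le2|U_i|\le8d|S|$.

An owned cluster has $|U_i|\le2d\|y^i\|_1$, and so $b_i\le2d^2\eta\beta_{\rm in}\|y^i\|_1$. Summing over all clusters,
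$$\Big\|y-\sum_{i\text{ owned}}\pm x_i\Big\|_1\le8d(1+2d^2)\eta\|y\|_1\le\tfrac12\|y\|_1 .$$
Thus every $y_j$ owns a cluster. The supports are disjoint, so no cluster is owned twice. Hence each $y_j$ owns exactly one $U_i$. The last display now gives $\|y_j\|_1\le2|U_i|$ and $\|y_j\mp x_i\|_1=O(\eta)|U_i|$. ∎

### C.3 Proof of Lemma 7

On an edge inside a cluster, at most one $(\nabla x_i)_e$ is nonzero, and it equals $\pm2$. On any other edge, exactly two are nonzero, and they equal $\pm1$. In both cases
$$(\nabla Xa)_e^2\le2\sum_ia_i^2|(\nabla x_i)_e|/|U_i| .$$
Summing over the edges gives $(Xa)^\top L(Xa)\le\beta_{\rm out}\|a\|^2$.

We use the second-order signed Cheeger inequality of Atay and Liu [AL20]. It states that a signed graph whose normalized Laplacian has second smallest eigenvalue $\mu$ contains two disjoint nonempty sets of ratio $O(\sqrt\mu)$. One of these has at most half the volume, so $\mu=\Omega(\beta_{\rm in}^2)$ for each $G[U_i]$.

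Degrees are at least one, so the same bound holds for the unnormalized Laplacian. Deleting the edges between clusters decreases $L$ in the semidefinite order. It leaves a block diagonal matrix with at most $k$ eigenvalues below $c\beta_{\rm in}^2$. ∎

### C.4 Proof of Lemma 8

This is the standard spectral profile argument [GMT06], with signs. Let $|\mathrm{supp}\,z|\le m$. Applying the hypothesis to the vector with entries $z(v)|z(v)|$, and then Cauchy–Schwarz, gives
$$\psi\|z\|^2\le\sum_{e=(u,v)}|(\nabla z)_e|\,(|z(u)|+|z(v)|)\le2d\,\|z\|\sqrt{z^\top Lz}.$$
So $z^\top Lz\ge\lambda\|z\|^2$ with $\lambda=\psi^2/(4d^2)$.

If $\|p\|_1\le1$, then $z=\mathrm{sh}_{1/m}(p)$ has at most $m$ nonzero entries and $\|z\|^2\ge\|p\|^2-2/m$. By (1) and $W^2\preceq W$,
$$\|Wp\|^2-2/m\le\|p\|^2-2/m-z^\top Lz\le(1-\lambda)(\|p\|^2-2/m).$$
Since $W$ does not increase $\ell_1$ norms, we may iterate from $p=\mathbf 1_u$. This gives $\|P\mathbf 1_u\|^2\le2/m+e^{-\lambda t}\le3/m$. ∎

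### C.5 Proof of Lemma 9

Let $\hat P$ be the matrix with rows $q_v$, and fix a vector $h$. Then $\mathbb E\hat Ph=Ph$. The variance of $\langle q_v,h\rangle$ is at most $1/R$ times the expectation of $h^2$ at the end of a walk from $v$. Summing over $v$ and using double stochasticity gives $\mathbb E\|\hat Ph-Ph\|^2\le\|h\|^2/R$. No independence between rows is needed.

Consequently, if the pair $(h,g)$ is independent of $\hat P$, then
$$\mathbb E\|\hat Ph-g\|^2\le\mathbb E\|h\|^2/R+\mathbb E\|Ph-g\|^2 . \tag{7}$$

(a) Condition on $u_j$. The vector $p_j$ is an average of $R$ independent vectors of the form $\pm\mathbf 1_w$, with mean $P\mathbf 1_{u_j}$. By (2),
$$\mathbb E\|p_j\|^2\le\frac3m+\frac1R,\qquad \mathbb E\|Pp_j-P^2\mathbf 1_{u_j}\|^2\le\frac3{mR}.$$
Now apply (7).

(b) We have $\Psi a=\hat Ph$ for $h=\sum_ja(j)p_j$. This $h$ is an average of $s$ independent vectors $n\,w(u_j)p_j$ with mean $Pw$. Also, $\|Pp_j\|^2\le3/m$ always holds, by (2) and convexity. Therefore
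$$\mathbb E\|h\|^2\le\Big(1+\frac ns\Big(\frac3m+\frac1R\Big)\Big)\|w\|^2,\qquad\mathbb E\|Ph-P^2w\|^2\le\frac{3n}{sm}\|w\|^2 .$$
The two terms in (7) are at most $5\|w\|^2/A$ and $3\|w\|^2/A$. ∎

### C.6 Proof of Lemma 10

Let $S_j=\mathrm{supp}\,y_j$. For $i\in I\subseteq J$, put $o_i=|S_i\cap\bigcup_{j\in I\setminus\{i\}}S_j|$. A point lying in $\ell\ge2$ of these supports lies in $S_j\setminus U_j$ for at least $\ell-1\ge\ell/2$ indices $j$. Hence $\sum_{i\in I}o_i\le2\eta\sum_{i\in I}|U_i|$, and some $i\in I$ has $o_i\le2\eta|U_i|$.

Start with $I=J$. Choose the $i\in I$ that minimizes the estimate of $o_i$ divided by the estimate of $|S_i|$. Give it the lowest priority in $I$, remove it from $I$, and repeat.

The estimate of $|S_i|$ lies between $\frac12|U_i|$ and $\frac32|U_i|$. So the minimum quotient is at most $6\eta$, and the chosen $i$ has $o_i\le10\eta|U_i|$. Exactly $o_i$ entries of $y_i$ are erased. ∎

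### C.7 Proof of Lemma 11

The procedure below is invariant under rotations of $\mathbb R^k$, so we may assume $\|F-X\|\le\kappa$. Let $f_v$ be the rows of $F$, written as columns, and let $\mathbf e_i$ be the standard basis of $\mathbb R^k$. We first record two facts.

For a set $S$, put $H_S=\sum_{v\in S}f_vf_v^\top$ and $\pi_i(S)=|S\cap U_i|/|U_i|$. Replacing $F$ by $X$ in the definition of $H_S$ gives a diagonal matrix, so
$$\|H_S-\mathrm{diag}(\pi_1(S),\dots,\pi_k(S))\|\le2\kappa. \tag{8}$$

For a unit vector $a$, let $\mathrm{rd}(a)$ be the nonzero $\{0,\pm1\}$-vector $y$ for which $y/\|y\|$ is closest to $Fa$. It is found by sorting. If $\|a-\mathbf e_i\|=O(\kappa)$, then $y/\|y\|$ is within $O(\kappa)$ of $\chi_i$, and so
$$(1-O(\kappa^2))\|y\|\|x_i\|\le\langle y,x_i\rangle\le\min\{\|y\|^2,\|x_i\|^2\}.$$
It follows that $\|y\|=(1\pm O(\kappa^2))\|x_i\|$ and
$$\|\mathrm{rd}(a)-x_i\|_1\le\|\mathrm{rd}(a)-x_i\|^2=O(\kappa^2)|U_i| . \tag{9}$$

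Suppose that we have unit vectors with $\|a_j-\mathbf e_j\|\le6\kappa$ for $j\in J$, up to signs. Suppose also that $I=[k]\setminus J$ is nonempty. We find one more such vector in three steps.

**Step 1: project out the known directions.** Apply Lemma 10 to the vectors $\mathrm{rd}(a_j)$ to obtain $\hat y_j$. The matrix with columns $(\hat y_j-x_j)/\sqrt{|U_j|}$ has column norms $O(\kappa)$ and at most two nonzero entries per row. Its operator norm is therefore $O(\kappa)$. So the matrix with columns $F^\top\hat y_j/\sqrt{|U_j|}$ is within $O(\kappa)$ of the matrix with columns $\mathbf e_j$.

Let $Q$ project onto the orthogonal complement of the vectors $F^\top\hat y_j$, and let $Q_0$ project onto the coordinates in $I$. Both have rank $|I|$, and $\|Q-Q_0\|=O(\kappa)$.

**Step 2: find a new direction.** For each $u$ with $Qf_u\ne0$, put
$$b=Qf_u/\|Qf_u\|,\qquad S=\{v:\langle b,f_v\rangle^2\ge0.99\|Qf_v\|^2\}.$$
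Choose any $u$ with $b^\top H_Sb\ge0.9$.

To see that one exists, note that $FQ-XQ_0$ has norm $O(\kappa)$ and rank at most $2|I|$. Its squared Frobenius norm is thus $O(\kappa^2|I|)$. Hence some $i\in I$ satisfies
$$\sum_{v\in U_i}\|Qf_v-\chi_i(v)\mathbf e_i\|^2=O(\kappa^2).$$
For all but an $O(\kappa)$ fraction of $v\in U_i$, the summand is at most $\kappa/|U_i|$. If $u$ is one of these points, then all of them lie in $S$, and $b^\top H_Sb\ge1-O(\sqrt\kappa)$.

Now consider any $u$ that passes the test. The matrix $QH_SQ$ is positive semidefinite, has norm at most one, and has trace at most $b^\top H_Sb/0.99$. So its top eigenvalue is at least $0.9$, and all the others are at most $0.011$. By (8), it is within $O(\kappa)$ of $Q_0\,\mathrm{diag}(\pi_j(S))\,Q_0$. Therefore one index $i\in I$ has $\pi_i(S)\ge0.89$, and every other $j\in I$ has $\pi_j(S)\le0.02$. The top eigenvector $b'$ of $QH_SQ$ is within $O(\kappa)$ of $\pm\mathbf e_i$.

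**Step 3: restore the constant $6$.** Let $S'=S\cap\mathrm{supp}\,\mathrm{rd}(b')$. By (9), $\pi_i(S')\ge0.88$ and $|S'\setminus U_i|=O(\kappa^2)|U_i|$. Put
$$J'=\{j\in J:a_j^\top H_{S'}a_j\ge0.1\},\qquad S''=S'\setminus\bigcup_{j\in J'}\mathrm{supp}\,\mathrm{rd}(a_j).$$
By (8), $\pi_j(S')\ge0.09$ for $j\in J'$, and $\pi_j(S')\le0.11$ for $j\in J\setminus J'$. In particular $\sum_{j\in J'}|U_j|=O(\kappa^2)|U_i|$. With (9), this gives $\pi_i(S'')\ge0.8$ and $\pi_j(S'')\le0.2$ for all $j\ne i$.

Let $a_i$ be a top unit eigenvector of $H_{S''}$, with eigenvalue $\mu\ge0.7$. By (8), $\|\mathrm{diag}(\pi_j(S'')-\mu)\,a_i\|\le2\kappa$. So the part of $a_i$ orthogonal to $\mathbf e_i$ has norm at most $4\kappa$, and $\|a_i\mp\mathbf e_i\|\le6\kappa$.

After $k$ rounds, output the vectors $a_i$ and the numbers $n_i=\|\mathrm{rd}(a_i)\|_1$. ∎

### C.8 Proof of Lemma 12

Let $\xi$ be a small constant multiple of $\sqrt\eta$, and choose $c$ so that $\rho\le\xi^2$. Let $\Pi$ project onto the first $k$ eigenvectors of $L$. By Lemma 7, $\|(I-\Pi)X\|=O(\xi)$. The ranges of $\Pi$ and $X$ have equal dimension, so $\|\Pi-XX^\top\|=O(\xi)$.

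By (3), Lemma 8 applies with $m=\gamma n/(2dk)$ and $\psi=\beta_{\rm in}$. Take $t=\lceil C\beta_{\rm in}^{-2}\ln(n/\xi)\rceil$, so that (2) holds and $\|(I-\Pi)P^2\|\le(\xi/n)^3$. Put
$$M=(1-\beta_{\rm out})^{-2t}=(n/\xi)^{O(\rho)}\le n/\xi,\qquad\zeta=\xi/M .$$

We use the following variance bound twice. If $\|z_v\|^2\le b/n$ for all $v$, and $v_1,\dots,v_\ell$ are independent uniform vertices, then
$$\mathbb E\Big\|\frac n\ell\sum_jz_{v_j}z_{v_j}^\top-\sum_vz_vz_v^\top\Big\|_F^2\le b^2/\ell . \tag{10}$$
Each of the four sampling estimates below can be made to hold with probability $0.99$.

**Features.** Let $\Phi^*$ have columns $\sqrt{n/s}\,\Pi P^2\mathbf 1_{u_j}$. Apply (10) to $z_v=\Pi P^2\mathbf 1_v$, with $b=3n/m$. Here $\sum_vz_vz_v^\top\succeq M^{-2}\Pi$. So for $s=\mathrm{poly}(kM/\gamma)$, the $k$-th singular value of $\Phi^*$ is at least $3/(4M)$.

Obtain $\Phi$ by truncating the entries of $\Psi$ to $[-3/m,3/m]$ and multiplying by $\sqrt{n/s}$. The entries of $P^2$ lie in this interval by (2), so truncation cannot increase the error in Lemma 9(a). With $R=\sqrt n\,\mathrm{poly}(k/(\gamma\zeta))$, we get
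$$\|\Phi-\Phi^*\|_F\le\zeta/2+\sqrt n\,(\xi/n)^3\le\zeta .$$

**A sample of rows.** Every row of $[\Phi,X]$ has squared norm $O(k^2/(\gamma^2n))$. Sample a multiset $Z$ of $\mathrm{poly}(k/(\gamma\zeta))$ vertices. Let $\Phi_Z$ and $X_Z$ consist of the sampled rows, multiplied by $\sqrt{n/|Z|}$. By (10), the Gram matrices of $[\Phi,X]$ and $[\Phi_Z,X_Z]$ differ by at most $\zeta^2$ in norm. Hence, for all $a$ and $b$,
$$\big|\,\|\Phi_Za-X_Zb\|-\|\Phi a-Xb\|\,\big|\le\zeta(\|a\|+\|b\|). \tag{11}$$

The $k$-th singular value of $\Phi_Z$ is at least $3/(4M)-2\zeta\ge1/(2M)$. From its singular value decomposition, compute $B\in\mathbb R^{s\times k}$ with $\|B\|\le2M$ such that $F=\Phi_ZB$ has orthonormal columns.

Let $a$ be a unit vector. Then $\Phi Ba$ has norm at most $1+2\xi$ and is within $2\xi$ of the range of $\Pi$. So it is within $O(\xi)$ of some $Xb$ with $\|b\|\le2$. By (11), $\|Fa-X_Zb\|=O(\xi)$.

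The columns of $X_Z$ have disjoint supports and squared norms $1\pm\zeta^2$. Thus the ranges of $F$ and $X_Z$ both have dimension $k$, and all their principal angles are $O(\xi)$. Lemma 11 therefore applies on the ground set $Z$, with $\kappa=O(\xi)$.

**The labeling.** Let $a_i$ and $n_i$ be the output of Lemma 11. By (11), $\|\Phi Ba_i-\chi_i\|=O(\xi)$, up to order and signs. Also $nn_i/|Z|=(1\pm O(\xi^2))|U_i|$. Hence
$$g_i=\sqrt{nn_i/|Z|}\;\Phi Ba_i$$
satisfies $\|g_i-x_i\|^2=O(\xi^2)|U_i|$. It follows that $\|[g_i]_{1/2}-x_i\|_1=O(\xi^2)|U_i|$.

Apply Lemma 10 to these rounded vectors. By Hoeffding's inequality, a fresh sample of $\mathrm{poly}(k/(\gamma\xi))$ vertices estimates all the $O(k2^k)$ possible supports and overlaps well enough. The resulting labeling has error $O(\xi^2)\le\eta$.

Evaluating this labeling at a vertex requires one row of $\Psi$. All the work consists of computing $\mathrm{poly}(kM/(\gamma\xi))$ rows and vectors $p_j$, together with linear algebra in dimension $\mathrm{poly}(kM/(\gamma\xi))$. This gives the stated times. ∎

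### C.9 Proof of Lemma 13

Let $\mu=c_1\varepsilon$ for a small constant $c_1\le1/12$. Take $q=O(\log(2/\beta_{\rm in}))$ large enough, and $c$ small enough, that Lemma 5 gives $\eta'\le\mu$ for the accurate member of $\mathcal F$. A ball of radius $(q+1)r+1$ has at most $\Lambda$ vertices.

Consider all vectors $y=[\bar y_i]_\theta$ obtained by refining a member of $\mathcal F$ and rounding a column with $\theta\in[\frac12,\frac34]$. There are at most $|\mathcal F|k(n+1)$ of them. Both $\|y\|_1$ and $T(y)$ are sums over vertices of local quantities in $[0,d]$. By Hoeffding's inequality, one sample of $O^*(\log(2|\mathcal F|))$ vertices gives estimates $\hat N(y)$ and $\hat T(y)$ of these two sums. With probability $0.99$, all the estimates have additive error at most $\omega=\mu\beta_{\rm in}\gamma n/k$.

Select a member of $\mathcal F$ and thresholds $\theta_i$ for which all $k$ rounded columns satisfy
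$$\hat N(y)\ge\gamma n/(2k),\qquad\hat T(y)\le4\mu\beta_{\rm in}\hat N(y).$$
It suffices to try the threshold $1/2$ and the absolute values in $[\frac12,\frac34]$ that occur at sampled vertices and their neighbors.

A valid selection exists. With the thresholds from Lemma 5, the accurate member has $\hat N\ge(1-2\mu)|U_i|\ge|U_i|/2$ and $\hat T\le2\mu\beta_{\rm in}|U_i|$.

Conversely, every selected column has $\omega\le2\mu\beta_{\rm in}\hat N(y)$. Thus $\|y\|_1\ge\hat N(y)/2>0$, and
$$T(y)\le6\mu\beta_{\rm in}\hat N(y)\le12\mu\beta_{\rm in}\|y\|_1 .$$
Its ratio is therefore at most $\varepsilon\beta_{\rm in}$. By Lemma 6, the selected labeling has error $O(\mu)\le\varepsilon$. ∎

### C.10 Proof of Theorem 2

Apply Lemma 12 with $\eta=c_0\varepsilon/\beta_{\rm in}$. Its hypothesis holds because $\rho\le c\,\varepsilon/\beta_{\rm in}$ and $c$ may be taken small. Then apply Lemma 13 to the list consisting of this one labeling. The total failure probability is at most $0.06$. Preprocessing and each query make $O^*(\Lambda)$ calls to the oracle of Lemma 12, and the remaining work is $O^*(\Lambda)$. ∎

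### C.11 Proof of Theorem 3

By (1), the expansion assumption gives the hypothesis of Lemma 8. Take $t=\lceil4d^2\psi^{-2}\ln m\rceil$, so that (2) holds.

Let $K$ be a large constant, and choose $c$ so that $K\beta_{\rm out}\le1/2$. Let $\Pi$ project onto the eigenvectors of $L$ with eigenvalue at most $K\beta_{\rm out}$. Lemma 7 gives $\|x_i-\Pi x_i\|^2\le|U_i|/K$. There are vectors $w_i$ with
$$P^2w_i=\Pi x_i,\qquad\|w_i\|\le M\|x_i\|,\qquad M=(1-K\beta_{\rm out})^{-2t}=m^{O(\delta)}.$$

Put $A=200kKM^2$, $s=\lceil An/m\rceil$ and $R=\lceil A\sqrt m\rceil$. Let $a_i$ be the coefficient vector that Lemma 9(b) associates with $w_i$. By Markov's inequality and a union bound, with probability at least $0.96$ every $i$ satisfies $\|\Psi a_i-\Pi x_i\|^2\le|U_i|/K$. Then
$$\|\Psi a_i-x_i\|^2\le4|U_i|/K .$$

The entries of $a_i$ have absolute value at most $Mn^2$. Round them to the nearest multiples of $1/(2s)$, obtaining $a_i'$. Each entry of $\Psi a_i$ changes by at most $1/4$, and hence
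$$\|[\Psi a_i']_{1/2}-x_i\|_1\le128|U_i|/K .$$
By Lemma 10, some priority order turns these vectors into a labeling with error $O(1/K)\le c_0$.

Let $\mathcal F$ consist of the labelings obtained in this way from all ordered $k$-tuples of grid vectors, with the order of the tuple giving the priorities. Then
$$\log|\mathcal F|=O(ks\log(sMn))=O^*(n\,m^{-1+O(\delta)}).$$
Since $\varepsilon\ge\beta_{\rm in}$, Lemma 13 applies to $\mathcal F$.

Computing the vectors $p_j$ takes $sRt$ probes. Once $q_v$ has been computed with $Rt$ probes, all members of $\mathcal F$ can be evaluated at $v$ without further probes. Preprocessing therefore makes $sRt+O^*(\Lambda\log|\mathcal F|)Rt$ probes, and searching $\mathcal F$ accounts for the further operations. This proves part 1.

For the selected tuple $(a_1',\dots,a_k')$, store the sparse vectors $h_i=\sum_ja_i'(j)p_j$ in a dictionary. Then $(\Psi a_i')(v)=\langle q_v,h_i\rangle$ can be computed in time $O^*(Rt)$. A query needs $\Lambda$ such evaluations for each $i$, which proves part 2. ∎

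### C.12 Proof of Proposition 4

(a) Fix $h\in(0,1]$ such that there are 3-regular graphs of edge expansion at least $h$ on every large even number of vertices. Put $K=24/h$. Take three such graphs, on sets $A$, $B$ and $D$ with $|A|=|B|=N$ and $|D|\sim c_1N\beta_{\rm out}/\beta_{\rm in}$, where $c_1$ is a small constant.

Join $D$ to each of $A$ and $B$ by a matching with $\ell=\lceil K\beta_{\rm in}|D|\rceil\le|D|/2$ edges, using disjoint endpoints in $D$. Make all signs positive, so that $\beta_G$ is conductance. The maximum degree is $4$, and sets of size at most $|D|/2$ have conductance at least $h/4$.

We claim that $(A\cup D,B)$ is a $(2,\beta_{\rm in},\beta_{\rm out})$-clustering. Both outer ratios are at most $\ell/(3N)\le\beta_{\rm out}$, and $B$ has inner ratio at least $h/3$.

Let $S$ have at most half the volume of $G[A\cup D]$, and let $\partial$ be the size of its boundary in that graph. Then $|S\cap A|\le0.51N$, so the boundary inside $A$ has size at least $h|S\cap A|/2$. There are two cases.

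- If $|S\cap D|\le|D|/2$, then $\partial\ge h|S|/2\ge4\beta_{\rm in}|S|$.
- Otherwise $|D\setminus S|\le\partial/h$. Each matching edge is cut, meets $S\cap A$, or meets $D\setminus S$. Hence $\ell\le4\partial/h$, and $|S|\le2\partial/h+4\partial/(hK\beta_{\rm in})\le\partial/(4\beta_{\rm in})$.

This proves the claim. By symmetry, $(A,B\cup D)$ is such a clustering too. If a labeling has small error $\varepsilon$ for both, then one of its supports is close to both $A$ and $A\cup D$. The triangle inequality gives $|D|\le3\varepsilon N$.

(b) We use the noisy parities theorem of [CKKMP18]. Take a random 3-regular graph on $N$ vertices from the configuration model. Its signs are either uniformly random, or equal to $x(u)x(v)$ for a uniform $x\in\{\pm1\}^N$ and then flipped independently with probability $\eta$. The theorem states that distinguishing the two cases with probability $2/3$ needs $N^{1/2+\Omega(\eta)}$ queries.

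Take $\eta=\beta_{\rm out}$. Replace each edge by a path of three edges, with its sign on the middle edge and the other two positive. The resulting graph is simple and has $4N$ vertices, and a probe to it costs $O(1)$ queries. With probability $1-o(1)$ it has constant conductance. In the planted case it therefore has a $(1,\beta_0,\beta_{\rm out})$-clustering with probability $1-o(1)$. A labeling $y$ with error $\varepsilon_0$ then satisfies $y(u)y(v)=\sigma(uv)$ on all but an $O(\beta_0+\varepsilon_0)$ fraction of the original edges.

In the uniform case, there are $2^N$ assignments and $2^{3N/2}$ sign patterns. A union bound shows that, with probability $1-o(1)$, every labeling fails on at least a fixed constant fraction of the original edges.

For small $\beta_0$ and $\varepsilon_0$, querying the oracle at the endpoints of $O(1)$ random original edges thus distinguishes the cases. We report the uniform case if the oracle exceeds its probe budget. The lower bound follows. ∎
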